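\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathsf D}
\begin{document}

\title{A projection proof of the minimization variational principles for waves in lossy inhomogeneous bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milton, Seppecher and Bouchitt\'e showed that the time-harmonic equations of acoustics, elastodynamics and electromagnetism in a lossy body are equivalent to a minimization principle. We give a simpler proof. Each real trial pair is regarded as a single complex field obeying the constitutive law, and the dissipation is used as the squared norm. Up to a constant the functional is then a squared distance, and a one-line identity shows that the field equations describe the foot of a perpendicular. The principle, its converse, and the existence and uniqueness of the solution all come from one use of the projection theorem. The same identity gives the principles for partly lossless bodies, with no passage to a limit.
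\end{abstract}

\noindent Keywords: variational principles, orthogonal projection, acoustics, elastodynamics, electromagnetism

\section{Introduction}

Dirichlet's principle has a very short geometric proof, and that proof is the model for this paper. Take a body $\Gamma$ with real positive permittivity $\varepsilon(x)$, and measure electric fields by the norm
\begin{equation}
\|E\|^2=\int_\Gamma\varepsilon|E|^2. \label{1.1}
\end{equation}
The fields $E=-\nabla V$ with given boundary values of $V$ form an affine space. The equation $\nabla\cdot\varepsilon E=0$ says that $E$ is perpendicular to this space. The solution is therefore the point of the space nearest to the origin. This is the method of orthogonal projection of Weyl (1940), which also underlies the hypercircle of Prager and Synge (1947) and the Hilbert space theory of composites (Milton 2002).

When the moduli are complex, \eqref{1.1} is no longer a norm. Cherkaev and Gibiansky (1994) nevertheless found minimization principles for quasistatics, by applying a partial Legendre transform to a saddle-shaped functional. Milton, Seppecher and Bouchitt\'e (2009), referred to below as MSB, extended these to waves at fixed frequency. Their proof has four steps:
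\begin{enumerate}
\item[(i)] the complex constitutive law is converted to an equivalent real law of twice the size;
\item[(ii)] the block matrix in the new law is shown to be positive definite;
\item[(iii)] the functional is expanded about a solution, which shows that solutions are minimizers;
\item[(iv)] the Euler--Lagrange equations are computed, which shows that minimizers are solutions.
\end{enumerate}
Milton and Willis (2010) allowed more general boundary conditions. Their direct verification, the shortest earlier argument we know, keeps (i) and (ii) and then computes the first variation. Richins and Dobson (2012) also start from (i) and (ii). They set the acoustic problem in Sobolev spaces and record the continuity and coercivity estimates from which existence follows.

Here we leave the constitutive law in its complex form and take the complex field as the unknown. The real half of the differential constraints defines an affine space. The imaginary half turns out to be the condition of perpendicularity to that space, provided lengths are measured by the dissipation. The proof of Dirichlet's principle then applies as it stands. There is no transformed law to derive, no block matrix whose positivity must be checked, and no separate argument for the converse or for existence.

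The principles themselves are those of MSB, and the ingredients have precedents. The weak form of the differential constraints is common to all the proofs. The key identity \eqref{2.10} below is a bilinear version of the one MSB use in step (ii), and the sum of squares \eqref{2.4} appears in Milton and Willis (2010). What we add is the change of unknown, and the observation that after it this identity is the whole proof. The saddle point principles of MSB are not needed and will not be discussed.

\section{General Theory}

Let $\Gamma\subset\mathbb R^d$ be open. All fields are square integrable on $\Gamma$, and derivatives are taken in the sense of distributions. A prime and a double prime denote real and imaginary parts, and the dot product involves no conjugation. Let $\D$ be the gradient, acting on $m$-component potentials, and let $\D^*=-\nabla\cdot$ be its formal adjoint. [Any first order operator with real constant coefficients will do. Later we also use the symmetrized gradient and the curl.] For fields $\F=(F,f)$ and $\G=(G,g)$ the equations to be solved are
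\begin{equation}
\F=\sqcap u\equiv(\D u,u),\qquad h+\D^*G+g=0,\qquad \G=Z\F. \label{2.1}
\end{equation}
Here $h$ is a complex source, and $Z(x)$ is a bounded measurable complex symmetric matrix with
\begin{equation}
Z''(x)\geq\alpha I\quad\text{for some }\alpha>0. \label{2.2}
\end{equation}

A trial pair consists of real fields $u'$ and $G'$, or equivalently of $\F'=\sqcap u'$ and $\G'=(G',-h'-\D^*G')$. With $\mathcal H=(0,h'')$, the functional of MSB is
\begin{equation}
Y(\F',\G')=\int_\Gamma \ell_Z(\F',\G')+2\mathcal H\cdot\F', \label{2.3}
\end{equation}
where their quadratic form, when multiplied out, reads
\begin{align}
\ell_Z(a,b)&\equiv\begin{pmatrix}a\\-b\end{pmatrix}\cdot
\begin{pmatrix}Z''+Z'(Z'')^{-1}Z'&Z'(Z'')^{-1}\\(Z'')^{-1}Z'&(Z'')^{-1}\end{pmatrix}
\begin{pmatrix}a\\-b\end{pmatrix}\nonumber\\
&=a\cdot Z''a+(Z'a-b)\cdot(Z'')^{-1}(Z'a-b). \label{2.4}
\end{align}

The boundary values of $u'$ and $G'\cdot n$ are required to match those of a given trial pair $(\F_0,\G_0)$. As usual this means that
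\begin{equation}
(\F',\G')\in(\F_0,\G_0)+\mathcal S, \label{2.5}
\end{equation}
where $\mathcal S$ is the $L^2$ closure of the set of pairs
\[
(\mathcal P,\mathcal T)=\big(\sqcap s,\,(T,-\D^*T)\big)
\]
with $s$ and $T$ real, smooth and compactly supported in $\Gamma$. [On a bounded Lipschitz domain, taking the closure gives exactly the fields with $s=0$ and $T\cdot n=0$ on $\partial\Gamma$. For the curl it gives those with vanishing tangential components. See Girault and Raviart (1986, chapter I). The symmetrized gradient behaves like the gradient, by Korn's inequality.]

Condition \eqref{2.5} contains both the boundary conditions and the real parts of the two differential constraints in \eqref{2.1}. By the definition of a weak derivative, the imaginary parts of those constraints are equivalent to
\begin{equation}
\int_\Gamma\mathcal P\cdot(\G''+\mathcal H)-\mathcal T\cdot\F''=0
\quad\text{for all }(\mathcal P,\mathcal T)\in\mathcal S. \label{2.6}
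\end{equation}
Indeed, taking $T=0$ gives $h''+\D^*G''+g''=0$, and taking $s=0$ gives $F''=\D f''$. So a solution with the prescribed boundary values is a complex field $\F$ which, with $\G=Z\F$, satisfies \eqref{2.5} and \eqref{2.6}. The result to be proved is the following.

\begin{quote}\itshape
The equations \eqref{2.1} have exactly one solution with the prescribed boundary values of $u'$ and $G'\cdot n$. A trial pair with these boundary values minimizes $Y$ if and only if it is the real part of that solution.
\end{quote}

To prove it, make the complex fields into a real Hilbert space using the inner product of the dissipation,
\begin{equation}
\langle\X,\F\rangle=\int_\Gamma\X'\cdot Z''\F'+\X''\cdot Z''\F''. \label{2.7}
\end{equation}
Its norm is equivalent to the $L^2$ norm. Since $(Z\F)'=Z'\F'-Z''\F''$, each real pair $(\F',\G')$ equals $(\F',(Z\F)')$ for exactly one complex field $\F$, the one with
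\begin{equation}
\F''=(Z'')^{-1}(Z'\F'-\G'). \label{2.8}
\end{equation}
Take this $\F$ as the unknown, and put $\G=Z\F$. Then \eqref{2.5} says that $\F$ lies in a certain translate $\mathcal A$ of the closed subspace
\[
\mathcal U=\{\X:(\X',(Z\X)')\in\mathcal S\}.
\]
By \eqref{2.4} and \eqref{2.8},
\begin{equation}
Y=\|\F\|^2+2\int_\Gamma\mathcal H\cdot\F'=\|\F-\W\|^2-\|\W\|^2, \label{2.9}
\end{equation}
where $\W$ is the real field $-(Z'')^{-1}\mathcal H$. Thus \emph{to minimize $Y$ is to find the point of $\mathcal A$ nearest to $\W$}.

For any complex $\X$ and $\F$ we have
\begin{equation}
\X'\cdot(Z\F)''-(Z\X)'\cdot\F''=\X'\cdot Z''\F'+\X''\cdot Z''\F'', \label{2.10}
\end{equation}
because the two terms containing $Z'$ cancel by symmetry. Replace $\F$ here by $\F-\W$. This leaves $\F''$ unchanged and turns $(Z\F)''$ into $\G''+\mathcal H$. Hence the integral in \eqref{2.6}, with $(\mathcal P,\mathcal T)=(\X',(Z\X)')$, equals $\langle\X,\F-\W\rangle$. Thus \emph{to solve the equations is to find a point $\F$ of $\mathcal A$ with $\F-\W$ perpendicular to $\mathcal U$}.

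By the projection theorem each of these two problems has exactly one solution, and it is the same point. This completes the proof.

\medskip

Several further facts can now be read off. The imaginary part of the solution is recovered from the minimizer by \eqref{2.8}. If $\F$ is the solution and $\underline\F$ is any point of $\mathcal A$, then Pythagoras' theorem gives
\begin{equation}
Y(\underline\F',\underline\G')=Y(\F',\G')+\|\underline\F-\F\|^2. \label{2.11}
\end{equation}
It makes no difference if one admits only smooth compactly supported variations, since they are dense in $\mathcal S$ and $Y$ is continuous.

The equations \eqref{2.1} keep their form when $u$, $Z$ and $h$ are multiplied by $e^{i\tau}$, $e^{i\theta}$ and $e^{i(\tau+\theta)}$ respectively. The result therefore holds for the whole two-parameter family of MSB, whenever $e^{i\theta}Z$ satisfies \eqref{2.2}. The choice $\theta=0$, $e^{i\tau}=-i$ is their dual principle: among real pairs that obey the imaginary parts of the differential constraints and have given boundary values,
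\begin{equation}
\widetilde Y(\F'',\G'')=\int_\Gamma\ell_Z(\F'',\G'')-2h'\cdot u'' \label{2.12}
\end{equation}
is minimized precisely by the imaginary part of the solution.

Next suppose that $h=0$ and that $\Gamma$ is bounded and Lipschitz. Let $q=G\cdot n$ on $\partial\Gamma$, or $q=G\times n$ when $\D$ is the curl. Putting $\X=\F$ in \eqref{2.10} and using Green's formula shows that
\begin{equation}
\min Y=\|\F\|^2=\int_{\partial\Gamma}q''\cdot u'-q'\cdot u''. \label{2.13}
\end{equation}
This is the quadratic form of the boundary map $(u',-q')\mapsto(q'',u'')$, which is well defined by the result just proved. Every trial pair bounds this form from above.

Finally, suppose that \eqref{2.2} is weakened to $Z''\geq0$. The set $\mathcal A$, the subspace $\mathcal U$, the seminorm $\|\cdot\|$ and the first expression for $Y$ in \eqref{2.9} involve no inverse, so they still make sense. For $\X\in\mathcal U$ the identity \eqref{2.10} gives
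\begin{equation}
Y(\F+\X)-Y(\F)=\|\X\|^2+2\int_\Gamma\X'\cdot(\G''+\mathcal H)-(Z\X)'\cdot\F''. \label{2.14}
\end{equation}
So a point of $\mathcal A$ is a minimizer if and only if \eqref{2.6} holds for those pairs in $\mathcal S$ that have the form $(\X',(Z\X)')$. In particular every solution is still a minimizer.

For example, let $Z''=0$ in a region $\Psi$ and let \eqref{2.2} hold outside it. The trial pairs coming from $\mathcal A$ are then those with $\G'=Z'\F'$ in $\Psi$, and
\[
Y=\int_{\Gamma\setminus\Psi}\ell_Z(\F',\G')+\int_\Gamma2h''\cdot u'.
\]
This is the principle that MSB reach by letting the loss in $\Psi$ tend to zero. [In the arXiv version of their paper the source term is printed at this point with the opposite sign.]

\section{Application to Acoustics and Elastodynamics}

Each physical theory is obtained by choosing $\D$ and $Z$, and nothing has to be proved again. Throughout, $\omega>0$ is the frequency and the time factor is $e^{-i\omega t}$.

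In acoustics let $P$ be the pressure, $v$ the velocity, $\rho$ the density and $\kappa$ the bulk modulus, and set $r=-\rho^{-1}$ and $k=1/\kappa$. With
\begin{equation}
\D=\nabla,\quad u=P,\quad G=-i\omega v,\quad h=0,\quad Z=\operatorname{diag}(r,\omega^2k), \label{3.1}
\end{equation}
the equations \eqref{2.1} become $\nabla\cdot\rho^{-1}\nabla P+\omega^2P/\kappa=0$. When \eqref{2.2} holds, the solution is therefore characterized by minimizing
\begin{equation}
Y=\int_\Gamma\ell_r(\nabla P',\omega v'')+\ell_k(\omega P',\nabla\cdot v'') \label{3.2}
\end{equation}
with $P'$ and $v''\cdot n$ given on $\partial\Gamma$.

In elastodynamics let $\D$ be the symmetrized gradient, so that $F$, $G$ and $T$ are symmetric matrices. Let $\sigma$ be the stress, $C$ the elasticity tensor and $b$ the body force. With
\begin{equation}
G=-\sigma,\quad h=b,\quad Z=\operatorname{diag}(-C,\omega^2\rho), \label{3.3}
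\end{equation}
the equations become $\nabla\cdot(C\D u)+\omega^2\rho u+b=0$. The functional is
\begin{equation}
Y=\int_\Gamma\ell_{-C}(\D u',-\sigma')+\ell_\rho\big(\omega u',-(b'+\nabla\cdot\sigma')/\omega\big)+2b''\cdot u', \label{3.4}
\end{equation}
with $u'$ and $\sigma'\cdot n$ given on $\partial\Gamma$.

MSB also give reduced principles for a real density or a real bulk modulus. In these cases $Z=\operatorname{diag}(L,M)$, where one block $Z_a$ is real and uniformly definite, of either sign, and the other block $Z_b$ satisfies \eqref{2.2}. They are covered by \eqref{2.14}. The trial pairs must obey $\G_a'=Z_a\F_a'$, the term $\ell_{Z_a}$ drops out of $Y$, and any solution is a minimizer.

If there is at least one such trial pair, then there is exactly one minimizing pair. To see this, note that $\int_\Gamma\mathcal P\cdot\mathcal T=0$ on $\mathcal S$. Hence for $\X\in\mathcal U$,
\begin{equation}
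\Big|\int_\Gamma\X_a'\cdot Z_a\X_a'\Big|=\Big|\int_\Gamma\X_b'\cdot(Z_b\X_b)'\Big|\leq c\|\X\|^2 \label{3.5}
\end{equation}
for some constant $c$. The component $\X_a''$ affects neither the trial pair nor $Y$, so we may set it to zero. On the resulting closed subspace of $\mathcal U$ the seminorm is equivalent to the $L^2$ norm, by \eqref{3.5}. The Riesz representation theorem, applied to the linear term in \eqref{2.14}, then gives a unique minimum.

The minimizer again solves the wave equation. The real part of the equation is built into the trial pairs. For the imaginary part, suppose first that $L$ is real, and write $\Lambda=\D^*L\D$. The allowed variations are the pairs in $\mathcal S$ with $T=L\D s$. For them \eqref{2.6} reduces, with $u=f$, to
\begin{equation}
\int_\Gamma u''\cdot\Lambda s+s\cdot(Mu+h)''=0. \label{3.6}
\end{equation}
This is the imaginary part of $\Lambda u+Mu+h=0$. If instead $M$ is real, the allowed variations have $s=-M^{-1}\D^*T$, and \eqref{2.6} reduces to
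\begin{equation}
\int_\Gamma\D s\cdot G''+s\cdot h''-T\cdot(L^{-1}G)''=0. \label{3.7}
\end{equation}
This is the imaginary part of $L^{-1}G+\D M^{-1}(\D^*G+h)=0$. In these two degenerate cases the equation is understood in the weak sense displayed, with all derivatives carried by the test field.

\section{Application to Electromagnetism}

Let $E$ and $H$ be the electric and magnetic fields and $j$ the free current. Suppose that the permittivity $\varepsilon$ and the permeability $\mu$ are bounded and symmetric, with uniformly positive definite imaginary parts. Set $\nu=-\mu^{-1}$, so that $\nu''=\overline\mu^{\,-1}\mu''\mu^{-1}$ is also uniformly positive definite. With
\begin{equation}
\D=\D^*=\nabla\times,\quad u=E,\quad G=-i\omega H,\quad h=i\omega j,\quad Z=\operatorname{diag}(\nu,\omega^2\varepsilon), \label{4.1}
\end{equation}
the equations \eqref{2.1} are Maxwell's equations
\[
\nabla\times E=i\omega\mu H,\qquad \nabla\times H=-i\omega\varepsilon E+j.
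\]
By section 2 they have exactly one solution with given tangential components of $E'$ and $H''$. It is characterized by minimizing
\begin{equation}
Y=\int_\Gamma\ell_\nu(\nabla\times E',\omega H'')+\ell_\varepsilon(\omega E',j''-\nabla\times H'')+2\omega j'\cdot E'. \label{4.2}
\end{equation}
The dual principle is \eqref{2.12}. The principle for a real positive permeability is the case of real $L$ treated in section 3.

When $j=0$, formula \eqref{2.13} becomes
\begin{align}
\min Y&=\omega^2\int_\Gamma\overline E\cdot\varepsilon''E+\overline H\cdot\mu''H\nonumber\\
&=-\omega\int_{\partial\Gamma}(E'\times H'+E''\times H'')\cdot n. \label{4.3}
\end{align}
This is $2\omega$ times the mean power dissipated in the body, and the last expression can be measured at the surface. That it cannot exceed the value of $Y$ on any trial pair is the inequality MSB propose for tomography. By \eqref{2.11}, the gap in that inequality is exactly the squared distance, in the dissipation norm, between the trial field and the true one.

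\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em}
\item Cherkaev, A.~V. and L.~V. Gibiansky (1994). Variational principles for complex conductivity, viscoelasticity, and similar problems in media with complex moduli. \emph{J. Math. Phys.} 35, 127--145.
\item Girault, V. and P.-A. Raviart (1986). \emph{Finite Element Methods for Navier--Stokes Equations}. Springer.
\item Milton, G.~W. (2002). \emph{The Theory of Composites}. Cambridge University Press.
\item Milton, G.~W., P. Seppecher, and G. Bouchitt\'e (2009). Minimization variational principles for acoustics, elastodynamics and electromagnetism in lossy inhomogeneous bodies at fixed frequency. \emph{Proc. R. Soc. A} 465, 367--396. arXiv:0807.1336.
\item Milton, G.~W. and J.~R. Willis (2010). Minimum variational principles for time-harmonic waves in a dissipative medium and associated variational principles of Hashin--Shtrikman type. \emph{Proc. R. Soc. A} 466, 3013--3032. arXiv:1001.2773.
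\item Prager, W. and J.~L. Synge (1947). Approximations in elasticity based on the concept of function space. \emph{Quart. Appl. Math.} 5, 241--269.
\item Richins, R.~B. and D.~C. Dobson (2012). A numerical minimization scheme for the complex Helmholtz equation. \emph{ESAIM Math. Model. Numer. Anal.} 46, 39--57. arXiv:1007.5319.
\item Weyl, H. (1940). The method of orthogonal projection in potential theory. \emph{Duke Math. J.} 7, 411--444.
\end{list}

\end{document}
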